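\documentclass[amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\sF}{\vec{\mathsf F}}

\begin{document}
\title{Minimal resonant forcing of networks of anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least effort needed to excite one oscillator in a damped anharmonic network when only select oscillators can be forced. The restoring forces are polynomials of odd degree $r\ge3$. The graph, the positive damping constants and the nonnegative linear couplings are arbitrary and fixed. If the target lies $d$ links from the forced set, the minimal integrated squared force that brings it to energy $E$ is asymptotic to $C_*E^{r^d}$ as $E\to\infty$, with an explicit constant $C_*$. The minimum is global over all waveforms and terminal times. Every asymptotically minimal forcing has the same leading form, which involves a fractional power of the target's velocity. Under it the target's energy retraces its free decay backward, slowed by the factor $2r^d-1$. The known time reversal principle for a single oscillator is the case $d=0$. We work out chains and networks with parallel paths.
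\end{abstract}
\maketitle

{\bf
The cheapest way to excite a damped oscillator is to push it in proportion to its velocity, so that it runs through its free decay in reverse. Often the oscillator of interest can be reached only through others. Variational methods give differential equations for the best force in this situation, but do not say what the force looks like or what it costs. Here we answer both questions, at high energy, for any network of linearly coupled hardening oscillators with polynomial forces. One might expect the best strategy to set up a resonance in each oscillator along the way. We prove that nothing of this kind improves, to leading order, on deflecting those oscillators quasistatically in step with the target. For Duffing oscillators each additional link then cubes the power of the energy that appears in the cost.
}

\section{Introduction}

Wargitsch and H\"ubler~\cite{WH} showed that the minimal forcing of an oscillator with damping constant $\eta$ is $F=2\eta\dot x$, the time reflected dynamics or ``dynamical key.'' Fradkov~\cite{Fradkov} studied the related excitation of oscillators by velocity feedback. Gintautas and H\"ubler~\cite{GH} extended the variational method to systems in which only select degrees of freedom are forced, and named the forcing of one of two coupled oscillators as an application. Their boundary value problem is a necessary condition for a minimum. They solved it for a single oscillator and for a linear system.

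Much more is now known for linear networks. There the minimal effort is quadratic in the response and is given by a Gramian~\cite{Yan}, and the prefactor grows exponentially with the distance between the forced node and the target~\cite{Chen,KS}. For nonlinear systems, trajectory dependent Gramians have been used to construct controls for a given transfer~\cite{Tamekue}, and averaging theorems cover systems with one fast frequency~\cite{BP,IK}. The effort is also the Freidlin--Wentzell action, which governs noisy anharmonic chains at low temperature~\cite{RT}. To our knowledge, neither the growth of the minimal effort nor the form of the minimal forcing has been found for an unforced oscillator in a strongly nonlinear network, even for two Duffing oscillators.

In this paper we solve the problem of Ref.~\cite{GH} to leading order in the terminal energy for such networks. The lower bound holds for every forcing, and an explicit forcing attains it. We do not assume weak damping, weak coupling or controllability, and the unforced network may be chaotic.

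We use three existing ideas. Hairer and Mattingly~\cite{HM} analyzed slow dissipation in these chains by writing the displacement of an energetic oscillator as a time derivative and absorbing it into the momenta of its neighbors. Bounding time averages with storage or auxiliary functions is standard~\cite{Willems,TGD}. Higher order adiabatic invariants are classical~\cite{AKN,DZ}. The main new ingredient is a truncation of the corrector of Ref.~\cite{HM} that loses no constant factor. It shows that the mean displacement of a hardening oscillator is bounded by its static deflection, however the oscillator is driven.

\section{General formulation}

\subsection{Minimal effort and minimal forcing}

We consider $n$ oscillators with a fixed initial state,
\begin{equation}
\ddot q_j+\eta_j\dot q_j+g_j(q_j)=f_j\equiv F_j(t)+\sum_{l\ne j}K_{jl}q_l .
\label{eq:net}
\end{equation}
Here $\eta_j>0$ and $K_{jl}\ge0$, and $K$ need not be symmetric. Each $g_j=U_j'$ is a real polynomial of the same odd degree $r\ge3$, with leading coefficient $\beta_j>0$. The lower order terms are arbitrary, so ordinary springs, asymmetric wells and double wells are included. We require $F_j=0$ unless $j$ belongs to a set $\mathcal F$ of forced oscillators. Let $d_j$ be the least number of links from $\mathcal F$ to $j$, where $l\to j$ is a link if $K_{jl}>0$.

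One oscillator, at finite distance $d$, is the target. We write $x,\eta,g,U,\beta,f$ for its displacement, parameters and total force, and $h=\dot x^2/2+U(x)$ for its energy. The minimal effort is
\begin{equation}
\mathcal E(E)=\inf\Bigl\{\frac12\int_0^\tau|\vec F|^2dt:\ \tau>0,\ \vec F\in L^2,\ h(\tau)=E\Bigr\}.
\label{eq:effort}
\end{equation}
We may take $\tau$ to be the first time at which $h=E$. Throughout,
\begin{equation}
N=r^d,\qquad \nu=\frac1{2N-1},\qquad k=\frac{r+1}2\ge2 .
\end{equation}

The network enters the answer through a static calculation. For a vector $\vec u$ of nonnegative forces on $\mathcal F$, define layer by layer
\begin{equation}
\bar f_j=u_j\quad(d_j=0),\qquad
\bar f_j=\sum_{l:\,d_l=d_j-1}K_{jl}s_l\quad(1\le d_j\le d),\qquad
s_j=(\bar f_j/\beta_j)^{1/r}.
\label{eq:static}
\end{equation}
Let $\Phi(\vec u)$ be the value of $\bar f_j$ at the target. It is continuous, concave and homogeneous of degree $1/N$. Let $\sigma>0$ be its maximum over unit vectors, attained at $\hat u$. Then $\hat u$ is the unique point of the convex set $\{\Phi\ge\sigma\}$ nearest the origin, so $\hat u\cdot\vec u\ge1$ on that set. By homogeneity,
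\begin{equation}
\Phi(\vec u)\le\sigma(\hat u\cdot\vec u)^{1/N}.
\label{eq:support}
\end{equation}

The target enters through time averages over the free motion $\ddot x+\beta x^r=0$ at energy $h$. The substitution $z=\beta x^{r+1}/[(r+1)h]$ gives $\langle|\dot x|^\alpha\rangle=m_\alpha h^{\alpha/2}$, where
\begin{equation}
m_\alpha=2^{\alpha/2}\,\frac{\mathrm B\bigl(\frac1{r+1},\frac{\alpha+1}2\bigr)}{\mathrm B\bigl(\frac1{r+1},\frac12\bigr)},\qquad m_2=\frac{2(r+1)}{r+3},
\end{equation}
and $\mathrm B$ is the beta function. At high energy, free decay proceeds at the rate $\eta m_2$. We define
\begin{gather}
\kappa=\frac{(1+\nu)\eta m_2}{m_{1+\nu}},\qquad \gamma=\frac{\eta m_2}{2N-1},\qquad C_*=\frac{\kappa^{2N-1}}{\sigma^{2N}},
\label{eq:const}\\
f_\key=\kappa\,h^{(1-\nu)/2}\,|\dot x|^\nu\sgn\dot x,\qquad \vec F_\key=(f_\key/\sigma)^N\hat u .
\label{eq:key}
\end{gather}

\begin{theorem}
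As $E\to\infty$,
\begin{equation}
\mathcal E(E)=[C_*+o(1)]\,E^{N},\qquad N=r^d .
\label{eq:main}
\end{equation}
Consider any family of forcings that reach $E$ with effort $[C_*+o(1)]E^N$. Fix $0<\epsilon<1$, and let $\tau_\epsilon$ be the last time before $\tau$ at which $h=\epsilon E$. Then, with $\vec F_\key$ evaluated along the motion of the target,
\begin{equation}
\int_{\tau_\epsilon}^\tau|\vec F-\vec F_\key|^2dt=o(E^N),\qquad
\frac{h(t)}E=\exp[-\gamma(\tau-t)]+o(1)\quad\text{uniformly on }[\tau_\epsilon,\tau].
\label{eq:form}
\end{equation}
\end{theorem}

The rest of this section and the Appendix prove the theorem. The letters $C$ and $c$ denote positive constants that do not depend on $E$ or on the forcing. Since $2N\nu=1+\nu$, the definitions give
\begin{equation}
\langle\dot xf_\key\rangle-\eta\langle\dot x^2\rangle=\gamma h,\qquad
\langle|\vec F_\key|^2\rangle=2N\gamma C_*h^N,\qquad
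C_*h^{N-1}|\dot x|\,\sigma=|\vec F_\key|^{2-1/N}.
\label{eq:ident}
\end{equation}

We will also use a \emph{one period estimate}. Suppose that $h=b^{r+1}$ is large at time $t_0$. Measure $x$, $\dot x$ and $t$ in units of $b$, $b^k$ and $b^{1-k}$. The damping and the lower order terms of $g$ then have size $O(1/b)$. Suppose that $|\int_{t_0}^tf\,dt'|\le\delta b^k$ during one free period, with $\delta$ small. Subtracting this integral from the velocity and applying Gronwall's inequality shows that, during that period, the scaled motion stays within $C(\delta+1/b)$ of a free orbit of unit energy.

\subsection{Mean displacements are bounded by static deflections}

Put $\theta=(r-1)/(r+1)$ and $\ell(u)=\max(u,-\theta u)$. The function $\ell$ is sublinear, with $\theta|u|\le\ell(u)\le|u|$. Its asymmetry will fix the sign of the minimal forcing. For a function $u$ on a time interval $W$, define
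\begin{equation}
\|u\|_\Lambda=\inf\Bigl\{\frac1{|W|}\int_W\ell(u-\dot\phi)\,dt:\ \phi\text{ absolutely continuous},\ |\phi|\le\Lambda\Bigr\}.
\end{equation}
This measures the mean of $u$ and ignores oscillations with a bounded integral. It is sublinear under nonnegative linear combinations, provided the bounds $\Lambda$ are combined in the same way.

\begin{lemma}\label{lem:one}
Let $\ddot q+\eta\dot q+g(q)=f$ on $W$, with $g$ and $\eta$ as for any oscillator in Eq.~\eqref{eq:net}. There is a $\Lambda_0$, depending only on $g$, such that for every $\Lambda$
\begin{equation}
\|q\|_{\Lambda_0}\le(\|f\|_\Lambda/\beta)^{1/r}+C .
\label{eq:one}
\end{equation}
The constant $C$ depends only on $g$, $\eta$ and $\Lambda$.
\end{lemma}

\emph{Proof.} Let $\mathcal L=p\,\partial_q-\beta q^r\partial_p$ and $B=|q|+|p|^{1/k}$. For $B>0$ define
\begin{equation}
w(q,p)=\frac1\beta\int_0^1\Bigl[q^{r+1}+\frac{r+1}{2\beta}p^2(1-\zeta^2)\Bigr]^{-\theta}d\zeta,\qquad \chi=-pw .
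\end{equation}
Equivalently, $\chi=-\int_0^p dv/(\beta y^{r-1})$, where $y\ge0$ is the position at which the free orbit through $(q,p)$ has velocity $v$. Differentiating at fixed energy gives $\mathcal L\chi=q$ for $q\ne0$. The function $\chi$ is continuous and vanishes on the line $p=0$, which the flow crosses transversally. Hence $\chi$ is smooth for $B>0$ and $\mathcal L\chi=q$ there.

By homogeneity, $w$ is comparable to $B^{1-r}$ and $|\partial_q\chi|\le CB^{1-k}$. The integral also gives $w\le1/(\beta q^{r-1})$ and $-2\theta w\le p\,\partial_pw\le0$. Since $\theta<1$, it follows that $-\theta w\le-\partial_p\chi\le w$.

For $0<\lambda\le1$ we truncate:
\begin{equation}
\Psi=-p\min(w,\lambda),
\end{equation}
with $w=\infty$ at the origin. This is a Lipschitz function, equal to $\chi$ where $w<\lambda$ and to $-\lambda p$ elsewhere. Because $k\le r-1$, we have, uniformly in $\lambda$,
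\begin{equation}
|\Psi|\le\Lambda_0,\quad|\partial_q\Psi|\le C,\quad|\partial_p\Psi|\le\frac{C}{1+B^{r-1}},\quad-\theta\lambda\le-\partial_p\Psi\le\lambda .
\label{eq:Psi}
\end{equation}
Where $w<\lambda$ we have $\mathcal L\Psi=q$. Elsewhere $\mathcal L\Psi=\lambda\beta q^r$ and $\lambda\beta q^{r-1}\le1$. Thus in both regions
\begin{equation}
|q-\mathcal L\Psi|\le M(\lambda)\equiv\max_{y\ge0}(y-\lambda\beta y^r).
\end{equation}

Now write $f=\dot\phi+R$ with $|\phi|\le\Lambda$, and put $p=\dot q-\phi$. Then $\dot q=p+\phi$ and $\dot p=-\beta q^r+R+O(1+B^{r-1})$. The chain rule holds almost everywhere with the appropriate branch of $\Psi$. By Eq.~\eqref{eq:Psi},
\[
q-\dot\Psi=(q-\mathcal L\Psi)-R\,\partial_p\Psi+O(1).
\]
We have $\ell(tR)\le\ell(R)$ for $-\theta\le t\le1$. Therefore $\|q\|_{\Lambda_0}\le M(\lambda)+\lambda\|f\|_\Lambda+C$.

Choose $\lambda=1/(r\beta y^{r-1})$, where $y$ is the larger of $(\|f\|_\Lambda/\beta)^{1/r}$ and $(r\beta)^{-1/(r-1)}$. Then $\lambda\le1$, $M(\lambda)=(1-1/r)y$ and $\lambda\|f\|_\Lambda\le y/r$. This proves Eq.~\eqref{eq:one}. $\square$

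The constants in Lemma~\ref{lem:one} do not depend on $W$ or on the state of the oscillator. This allows us to apply it to all the oscillators at once.

\begin{lemma}\label{lem:net}
There are constants $\Lambda$ and $C$, depending only on the network, such that for every solution of Eq.~\eqref{eq:net}, every interval $W$ and either sign, the force on the target obeys
\begin{equation}
\|{\pm f}\|_\Lambda\le\Phi(\vec u)+C(1+|\vec u|)^{1/(rN)},\qquad u_j=\frac1{|W|}\int_W\ell(\pm F_j)\,dt .
\end{equation}
\end{lemma}

\emph{Proof.} The substitution $q_j\to-q_j$ preserves the form of the system and the $\beta_j$, so we take the upper sign. Use a common $\Lambda_0$ for all oscillators, and set $\Lambda=\Lambda_0\max_j\sum_lK_{jl}$, $Q_j=\|q_j\|_{\Lambda_0}$ and $Z=1+|\vec u|$. Then
\[
\|f_j\|_\Lambda\le u_j+\sum_lK_{jl}Q_l,\qquad Q_j\le(\|f_j\|_\Lambda/\beta_j)^{1/r}+C .
\]
Taking the maximum over $j$ gives $Q_j\le CZ^{1/r}$. An oscillator with $d_j\ge i+1$ is unforced, and all its inputs have $d_l\ge i$. By induction, $Q_j\le CZ^{1/r^{i+1}}$ whenever $d_j\ge i$.

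In layer $d_j=i$, the inputs from layers $i$ and beyond therefore contribute at most $CZ^{1/r^{i+1}}$. A second induction, using the subadditivity of $t^{1/r}$, gives
\[
\|f_j\|_\Lambda\le\bar f_j(\vec u)+CZ^{1/r^{i+1}},\qquad Q_j\le s_j(\vec u)+CZ^{1/r^{i+2}} .
\]
The case $i=d$ is the claim. $\square$

\subsection{Lower bound and form of the forcing}

Let $a=E^{1/(r+1)}$, so that $E^{1/2}=a^k$. We use the scaled variables
\[
X=x/a,\quad P=\dot x/E^{1/2},\quad e=h/E,\quad\mathsf f=f/E^{1/2},\quad\sF=\vec F/E^{N/2},
\]
and leave time unscaled. It suffices to consider forcings with $\int|\sF|^2dt\le2C_*+2$. Fix $\epsilon$, and let $[t_1,t_2]\subset[\tau_\epsilon,\tau]$ have length $L$. On this interval $(X,P)$ stays in a compact set that excludes the origin. Below, $o(1)$ is uniform in the forcing and in the interval.

By Lemma~\ref{lem:net} and Eq.~\eqref{eq:support}, on any subinterval $W$ and for either sign we can write $\mathsf f=\dot\phi+R$, with $|\phi|\le\Lambda a^{-k}$ and
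\begin{equation}
\frac1{|W|}\int_W\ell(\pm R)\,dt\le\sigma(\hat u\cdot\vec u)^{1/N}+o(1)(1+|\vec u|),\qquad u_j=\frac1{|W|}\int_W\ell(\pm\mathsf F_j)\,dt .
\label{eq:R}
\end{equation}
In particular,
\begin{equation}
\int_W|R|\,dt\le C\int_W(1+|\sF|)\,dt\le C(|W|+|W|^{1/2}).
\label{eq:Rsmall}
\end{equation}
A free period has length of order $a^{1-k}$, so the one period estimate applies with $\delta=o(1)$. Splitting $[t_1,t_2]$ into successive periods, we find for any continuous function $\mathcal G(X,P)$ that
\begin{equation}
\int_{t_1}^{t_2}\mathcal G\,dt=\int_{t_1}^{t_2}\langle\mathcal G\rangle_{e(t)}\,dt+o(1)(1+L).
\label{eq:avg}
\end{equation}

Next we split $[t_1,t_2]$ into windows $W$ of length $a^{1/2-k}$, the last one possibly shorter. These are much shorter than a period, so by Eq.~\eqref{eq:Rsmall} the state $(X,P)$ changes by $o(1)$ in each. In each window we use Eq.~\eqref{eq:R} with the sign of $P$ at its left end. The shifted energy $\tilde e=(P-\phi)^2/2+U(x)/E$ differs from $e$ by $O(a^{-k})$ and satisfies
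\[
\dot{\tilde e}=(P-\phi)(R-\eta P)+\phi\,g(x)/E^{1/2}.
\]
The last term is $O(1/a)$. We multiply by $NC_*\tilde e^{N-1}$, integrate, and freeze $e$ and $P$ at their values at the left end. Write $\mathsf F_0=|\sF_\key|$ for the frozen magnitude of the key. By Eq.~\eqref{eq:R} and the last identity in Eq.~\eqref{eq:ident}, the increase of $C_*e^N$ over $W$ is at most
\begin{equation}
|W|\Bigl[N\mathsf F_0^{2-1/N}(\hat u\cdot\vec u)^{1/N}-NC_*\eta e^{N-1}P^2\Bigr]+o(1)\int_W(1+|\sF|)\,dt+O(a^{-k}).
\label{eq:window}
\end{equation}

We now use two elementary inequalities, valid for $b,v\ge0$ and real $u$:
\begin{equation}
Nb^{2-1/N}v^{1/N}\le bv+(N-1)b^2,\qquad
b\,\ell(u)\le\tfrac12u^2+\tfrac12b^2-\tfrac{1-\theta}4(u-b)^2 .
\end{equation}
We apply the first with $b=\mathsf F_0$ and $v=\hat u\cdot\vec u$. We apply the second to each component, with $b=\mathsf F_0\hat u_j$ and $u=\pm\mathsf F_j$. The first term of Eq.~\eqref{eq:window} is then at most the integral over $W$ of
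\[
\tfrac12|\sF|^2-\tfrac{1-\theta}4|\sF-\sF_\key|^2+\mathcal G,\qquad
\mathcal G=(N-\tfrac12)|\sF_\key|^2-NC_*\eta e^{N-1}P^2 .
\]
The key is continuous in $(X,P)$, so unfreezing the state adds only $o(1)(1+|\sF|)$ to this integrand. Equation~\eqref{eq:ident} gives $\langle\mathcal G\rangle=0$. There are at most $1+La^{k-1/2}$ windows, so the $O(a^{-k})$ terms add up to $o(1)(1+L)$. Summing over the windows and using Eq.~\eqref{eq:avg}, we obtain
\begin{equation}
C_*\bigl[e(t_2)^N-e(t_1)^N\bigr]+\frac{1-\theta}4\int_{t_1}^{t_2}|\sF-\sF_\key|^2dt\le\frac12\int_{t_1}^{t_2}|\sF|^2dt+o(1)(1+L).
\label{eq:storage}
\end{equation}

The terminal time is free, so we must still bound $L$. On $[\tau_\epsilon,\tau]$, Eq.~\eqref{eq:storage} implies $\int|\sF_\key|^2dt\le C+o(1)L$. By Eqs.~\eqref{eq:ident} and \eqref{eq:avg}, the same integral is at least $2N\gamma C_*\epsilon^NL-o(1)(1+L)$. Hence $L$ is bounded and the error in Eq.~\eqref{eq:storage} is $o(1)$. It follows that $\liminf\mathcal E(E)/E^N\ge C_*(1-\epsilon^N)$. Letting $\epsilon\to0$ proves the lower bound in Eq.~\eqref{eq:main}.

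Suppose now that the scaled effort tends to $C_*$. Apply Eq.~\eqref{eq:storage} on $[\tau_{\epsilon'},\tau]$ with $\epsilon'<\epsilon$, and let $\epsilon'\to0$ after $E\to\infty$. This gives the first part of Eq.~\eqref{eq:form}. Applying it separately on $[\tau_{\epsilon'},t]$ and $[t,\tau]$ gives, uniformly for $t\in[\tau_\epsilon,\tau]$,
\[
C_*[1-e(t)^N]=\frac12\int_t^\tau|\sF|^2dt'+o(1)=N\gamma C_*\int_t^\tau e^N dt'+o(1).
\]
The last step uses the first part of Eq.~\eqref{eq:form} with Eqs.~\eqref{eq:ident} and \eqref{eq:avg}. Gronwall's inequality now gives the second part of Eq.~\eqref{eq:form}.

\subsection{A forcing that attains the bound}

Applying $\vec F_\key$ directly might excite the intermediate oscillators each time it changes sign. We approximate it by smooth pulses instead.

Fix a unit vector $\vec u$ whose components on $\mathcal F$ are all positive, and put $\sigma_u=\Phi(\vec u)$. Fix a smooth function $\psi_0:[0,1]\to[0,1]$ that vanishes near both ends. Put $\psi=\psi_0^{20k}$, and suppose that $\bar\psi=\int_0^1\psi>1/2$. Divide time into pulses of length $\Delta=a^{1-k-1/20}$, starting at the times $t_i=i\Delta$. During the $i$th pulse set
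\begin{equation}
\vec F=\Xi^N\vec u,\qquad \Xi(t)=\frac{E^{1/2}}{\sigma_u}\,c_i\,\psi\Bigl(\frac{t-t_i}\Delta\Bigr).
\label{eq:pulse}
\end{equation}
The amplitude $c_i$ may depend on the state at $t_i$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:pulse}
Fix a bound on the $|c_i|$. For large $E$, the force on the target satisfies $f=\sigma_u\Xi+O(a^{-1/4}E^{1/2})$, uniformly in $t\ge0$ and in the choice of the $c_i$.
\end{lemma}

We fix a small $\epsilon$ and choose the amplitudes in three stages. In the first two, the constants do not depend on $\epsilon$. As before we write $h=b^{r+1}$. While $h\le E$, a pulse occupies a fraction $o(1)$ of a free period.

First take $c_i=1$. If $h\le b^{r+1}$ throughout $[0,\epsilon]$, with $b\ge1$, then integrating the target's equation gives
\[
\tfrac14\epsilon E^{1/2}\le C(b^k+\epsilon b^r).
\]
This fails for large $E$ if $b^r=c'E^{1/2}$ and $c'$ is a small constant. The target therefore reaches this value of $b$ within time $\epsilon$, at an effort of at most $C\epsilon E^N$. Completing the current pulse changes $h$ by a fraction $o(1)$.

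Next take $c_i=\epsilon\sgn\dot x(t_i)$. Now $|f|\le C\epsilon b^r$, so the one period estimate applies with $\delta=C\epsilon$. The mean of $\dot h=\dot xf-\eta\dot x^2$ over a period is then at least $c\,\epsilon E^{1/2}h^{1/2}-Ch$. Hence $h^{1/2}$ grows from period to period at a rate of at least $c\,\epsilon E^{1/2}$, until $h=c''\epsilon^2E$ for some constant $c''>0$. This takes a time of at most $C$ and an effort of at most $C\epsilon^{2N}E^N$.

Finally take $c_i=f_\key(t_i)/(\bar\psi E^{1/2})$, which is bounded while $h\le E$. The one period estimate applies with $\delta=o(1)$. By Eq.~\eqref{eq:ident}, the mean of $\dot h$ over a period is $\gamma h+o(E)$. The mean of $|\vec F|^2/2$ is at most
\[
\Bigl(\frac{\sigma}{\bar\psi\sigma_u}\Bigr)^{2N}N\gamma C_*h^N+o(E^N).
\]
So $h$ reaches $E$ in a time that stays bounded as $E\to\infty$. Adding the three stages,
\begin{equation}
\limsup_{E\to\infty}\frac{\mathcal E(E)}{E^N}\le\Bigl(\frac{\sigma}{\bar\psi\sigma_u}\Bigr)^{2N}C_*+C\epsilon .
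\end{equation}
Letting $\epsilon\to0$, then $\bar\psi\to1$ and $\vec u\to\hat u$, completes the proof of the theorem.

\section{Examples}

\subsection{Directly forced oscillator}

If the target is itself forced, then $N=\nu=\sigma=1$ and $\kappa=2\eta$. The theorem gives $\mathcal E\sim2\eta E$ and $F_\key=2\eta\dot x$, and $\gamma$ equals the free decay rate. This is the dynamical key of Refs.~\cite{WH,GH}. It remains minimal to leading order when the oscillator is embedded in any network of the form \eqref{eq:net}.

\subsection{Explicit example: Duffing chain}

Consider one of two coupled Duffing oscillators, with $r=3$ and $d=1$. Let the forced oscillator have cubic coefficient $\beta_0$, and let it act on the target through a coupling $K$. Then $\sigma=K\beta_0^{-1/3}$ and $\nu=1/5$, and
\begin{equation}
\mathcal E\sim\frac{\beta_0^2\kappa^5}{K^6}E^3,\qquad
F_\key=\frac{\beta_0\kappa^3}{K^3}\,h^{6/5}|\dot x|^{3/5}\sgn\dot x,\qquad
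\kappa=\frac{8\eta}{5m_{6/5}} .
\label{eq:two}
\end{equation}
The energy rises at the rate $4\eta/15$, one fifth of the free decay rate. The damping of the forced oscillator and all linear stiffnesses drop out.

For a uniform chain with cubic coefficient $\beta$, forced at a single site, Eq.~\eqref{eq:static} gives $\sigma^{2N}=(K^3/\beta)^{N-1}$. Thus
\begin{equation}
\mathcal E\sim\kappa^{2N-1}\Bigl(\frac\beta{K^3}\Bigr)^{N-1}E^N,\qquad N=3^d .
\label{eq:chain}
\end{equation}
Successive sites cost $E$, $E^3$, $E^9$, $E^{27}$, and so on. In a harmonic chain started from rest, the cost of every site is proportional to $E$.

\subsection{Explicit example: parallel paths and several forces}

Let a forced Duffing oscillator be joined to the target through $M$ identical intermediate oscillators in parallel. For $M\ge2$ this network is not controllable, since intermediate oscillators that start together stay together. The theorem still applies. Here $d=2$ and $\sigma$ is proportional to $M$, so the minimal effort is $M^{-18}$ times that for a single path.

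Suppose instead that the target is unforced but several of its neighbors $j$ are forced, with couplings $K_j$ to the target. Put $b_j=K_j\beta_j^{-1/r}$. Then $\Phi=\sum_jb_ju_j^{1/r}$, and H\"older's inequality gives
\begin{equation}
\hat u_j\propto b_j^{\,r/(2r-1)},\qquad
\mathcal E\sim\Bigl(\frac{\kappa}{\sum_jb_j^{\,2r/(2r-1)}}\Bigr)^{2r-1}E^r .
\end{equation}
Forces applied farther from the target do not affect the leading term.

\section{Conclusions}

We have found the minimal effort needed to bring any accessible oscillator of an anharmonic network to high energy when only select oscillators are forced [Eq.~\eqref{eq:main}]. The exponent is set by the distance from the forced set. The constant is set by a static calculation on the shortest paths [Eq.~\eqref{eq:static}] and by the damping of the target [Eq.~\eqref{eq:const}]. All asymptotically minimal forcings share one leading waveform [Eqs.~\eqref{eq:key} and \eqref{eq:form}], which extends the dynamical key to targets that cannot be forced directly. These are statements about the global minimum, which the stationarity conditions of Ref.~\cite{GH} do not identify. They also show that access to one degree of freedom need not give efficient control of the others [Eq.~\eqref{eq:chain}].

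The result is asymptotic in $E$ for a fixed network, and the error is not claimed to be uniform in its size or parameters. The proof uses linear couplings of one sign and a common degree for the restoring forces. Nonlinear couplings allow parametric driving and may lead to different exponents. That case remains open.

\appendix*
\section{Adiabatic response to a train of pulses}

Here we prove Lemma~\ref{lem:pulse}. The number of pulses is large, so we need an estimate whose errors do not accumulate.

\begin{lemma}\label{lem:ad}
Fix $g$ and $\eta$ as in Lemma~\ref{lem:one}, and a constant $C_1$. There are $c_0>0$ and $C_0$ such that the following holds for all large $A$. Let
\[
\ddot\xi+\eta\dot\xi+g(\bar q+\xi)-g(\bar q)=\rho
\]
on a time interval starting at $0$. Suppose that on this interval
\[
|\rho|\le c_0A^k,\qquad|\bar q^{(i)}|\le C_1\mu^i(|\bar q|+A)\quad(i=1,2,3),\qquad1\le\mu\le c_0A^{2(k-1)/3}.
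\]
Suppose also that initially $|\xi|,|\bar q|\le c_0A$ and $|\dot\xi|\le c_0A^k$. Then $|\xi|\le C_0A$ on the whole interval.
\end{lemma}

\emph{Proof.} Put $v=\dot\xi$, $B=|\xi|+|v|^{1/k}+|\bar q|$ and $\omega=B^{k-1}$. Consider the frozen flow, with $\bar q$ constant and Hamiltonian
\[
\tfrac12v^2+V,\qquad V=U(\bar q+\xi)-U(\bar q)-g(\bar q)\xi .
\]
In this proof $\mathcal L$ is the derivative along this flow and $\langle\cdot\rangle$ is the average over its orbits.

To restore homogeneity, replace $g(q)$ by the polynomial $\varepsilon^rg(q/\varepsilon)$. Give $\xi,\bar q,\varepsilon$ weight $1$ and $v$ weight $k$. Our system is the case $\varepsilon=1$. Let $\mathcal D$ be the set of points $(\xi,v,\bar q,\varepsilon)$ that lie on a closed orbit or at a nondegenerate center. It is open and invariant under the flow and the scaling. At $\varepsilon=0$ the potential is strictly convex, and $\mathcal D$ contains every point with $B>0$. By compactness of $\{B=1\}$ and scaling, $\mathcal D$ contains every point with $\varepsilon=1$ and $B\ge B_0$, for some $B_0$.

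The period $T$ is smooth on $\mathcal D$. Near a closed orbit this follows from the implicit function theorem. Near a center, the Morse lemma gives a coordinate $u$ with $V=u^2/2+\text{const}$, and then $T=\int_0^{2\pi}\xi_u(u\cos\alpha+v\sin\alpha)\,d\alpha$, where $\xi_u=\partial\xi/\partial u$. The action $I=T\langle v^2\rangle$ is therefore smooth as well. It is the area enclosed by the orbit, so
\begin{equation}
\partial_vI=Tv,\qquad\partial_{\bar q}I=T\bigl(\partial_{\bar q}V-\langle\partial_{\bar q}V\rangle\bigr).
\end{equation}

Let $\mathcal S_m$ be the class of smooth functions on $\mathcal D$ of weight $m$ that vanish to second order at $\xi=v=0$. Then $I\in\mathcal S_{k+1}$. On $\{B=1\}$ and for small $\varepsilon$, $I$ is comparable to $\xi^2+v^2$. After enlarging $B_0$, scaling gives the following for $\varepsilon=1$, $B\ge B_0$ and $\phi\in\mathcal S_m$:
\begin{equation}
c|\xi|^{k+1}\le I\le CB^{k+1},\qquad|\phi|\le CIB^{m-k-1},\qquad|\partial_v\phi|\le C(I/\omega)^{1/2}B^{m-k-1}.
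\label{eq:symbol}
\end{equation}

Define $\mathcal R\phi=T^{-1}\int_0^Tt\,\phi(t)\,dt$, where $\phi(t)$ is evaluated along the frozen orbit through the given point. Integration by parts gives $\mathcal L\mathcal R\phi=\phi-\langle\phi\rangle$. The operator $\mathcal R$ maps $\mathcal S_m$ to $\mathcal S_{m+1-k}$, while $\partial_{\bar q}$ maps it to $\mathcal S_{m-1}$ and $v\partial_v$ preserves it. If $\phi$ is even in $v$ and has mean zero, then the substitution $t\to T-t$ shows that $\mathcal R\phi$ is odd in $v$. Odd functions have mean zero. We set
\[
I_1=\mathcal R\,\partial_{\bar q}I\in\mathcal S_1,\quad I_2=\mathcal RI_1\in\mathcal S_{2-k},\quad I_3=\mathcal R\,\partial_{\bar q}I_1\in\mathcal S_{1-k},\quad I_4=\mathcal R(Tv^2)\in\mathcal S_2 .
\]
Since $I_1$ is odd, these satisfy
\[
\mathcal LI_1=\partial_{\bar q}I,\quad\mathcal LI_2=I_1,\quad\mathcal LI_3=\partial_{\bar q}I_1,\quad\mathcal LI_4=Tv^2-I .
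\]
The corrected action $J=I-\dot{\bar q}I_1+\ddot{\bar q}I_2+\dot{\bar q}^2I_3+\eta I_4$ then obeys, along the true motion,
\begin{align}
\dot J={}&-\eta I+\dddot{\bar q}\,I_2+\dot{\bar q}\,\ddot{\bar q}\,(\partial_{\bar q}I_2+2I_3)+\dot{\bar q}^3\partial_{\bar q}I_3\nonumber\\
&+\eta\,\dot{\bar q}\,\partial_{\bar q}I_4-\eta v\,\partial_v(J-I)+\rho\,\partial_vJ .
\end{align}

In the region $\{B\ge B_0,\ I\ge A^{k+1}\}$ we have $B\ge cA$, and hence $|\bar q^{(i)}|\le C\mu^iB$. Equation~\eqref{eq:symbol} gives there
\begin{equation}
|J-I|\le CI\frac\mu\omega,\qquad
\dot J\le-\eta I+CI\Bigl(\frac\mu\omega+\frac{\mu^3}{\omega^2}+\frac{|\rho|}{(I\omega)^{1/2}}\Bigr).
\end{equation}
Each ratio is at most $Cc_0$. For small $c_0$ we conclude that $|J-I|\le I/3$ and $\dot J<0$ in this region. The motion starts outside the region, and for large $A$ it can enter only where $I=A^{k+1}$. So $I\le2A^{k+1}$ whenever $B\ge B_0$, and Eq.~\eqref{eq:symbol} gives $|\xi|\le C_0A$. $\square$

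\emph{Proof of Lemma~\ref{lem:pulse}.} We take
\[
A=a^{k-1/4},\qquad A_0=a^{11/10},\qquad\mu=A_0^{k-1}.
\]
For $k\ge2$ these satisfy
\begin{equation}
\mu^3=o(A^{2(k-1)}),\qquad A+A_0^r+a^k=o(A^k),\qquad A_0=o(A).
\label{eq:scales}
\end{equation}
Define the static deflections $y_j=s_j(\vec u)\,\Xi^{r^{d-1-d_j}}$ for $d_j<d$, and $y_j=0$ otherwise. By Eq.~\eqref{eq:static}, for $d_j<d$,
\[
F_j+\sum_lK_{jl}y_l=\beta_jy_j^r+b_j,\qquad b_j=\sum_{l:\,d_l\ge d_j}K_{jl}y_l .
\]
For $d_j\ge d$ the left side is $O(a^k)$, and at the target it equals $\sigma_u\Xi$. It therefore suffices to show that $q_j-y_j=O(A)$ for every $j$.

During a pulse, each nonzero $y_j$ has the form $Y_0\psi_0^m$, with $m\ge20k$ and $|Y_0|^{1/m}\le Ca^{1/20}$. For $i\le20k$ it follows that
\[
|y_j^{(i)}|\le C\Delta^{-i}|Y_0|^{i/m}|y_j|^{1-i/m}\le C\mu^i(1+|y_j|).
\]
The same bound holds for $b_j$. Indeed $s_j(\vec u)>0$, so $|y_l|\le C(1+|y_j|)$ whenever $d_l\ge d_j$.

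We now correct $y_j$ for inertia, damping and the lower order forces. Fix $j$ with $d_j<d$ and drop the index. Put $Y=|y|+A_0$. Write $z=\mathcal O(Z)$ if $|z^{(i)}|\le C\mu^iZ$ for all the derivatives that are used. Let
\[
\mathcal N(q)=\ddot q+\eta\dot q+g(q)-\beta y^r-b,\qquad D=r\beta y^{r-1}+A_0^{r-1}.
\]
Then $1/D=\mathcal O(Y^{1-r})$. Since $\mu^2=A_0^{r-1}\le A_0Y^{r-2}$, we also have $\mathcal N(y)=\mathcal O(A_0Y^{r-1})$.

Suppose that $q=y+\mathcal O(A_0)$ and $\mathcal N(q)=\mathcal O(A_0^iY^{r-i})$, with $1\le i<r$. Put $z=-\mathcal N(q)/D$. Then $z=\mathcal O(A_0^iY^{1-i})=\mathcal O(A_0)$. The difference quotient of $g$ between $q$ and $q+z$ is $D+\mathcal O(A_0Y^{r-2})$, so
\[
\mathcal N(q+z)=\ddot z+\eta\dot z+\bigl[g(q+z)-g(q)-Dz\bigr]=\mathcal O(A_0^{i+1}Y^{r-i-1}).
\]
After $r-1$ steps we obtain $\bar q=y+\mathcal O(A_0)$ with $|\mathcal N(\bar q)|\le CA_0^r$. This, together with the bounds on three derivatives of $\bar q$, uses $2r+1\le20k$ derivatives of $y$ and $b$. The construction is local in time. Near the ends of every pulse $\bar q$ equals the same constant, so it is smooth across pulses. For $d_j\ge d$ we put $\bar q_j=0$.

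Each $\xi_j=q_j-\bar q_j$ now satisfies the equation of Lemma~\ref{lem:ad}, with
\[
|\rho_j|\le C\bigl(\max_l|\xi_l|+A_0^r+a^k\bigr).
\]
Initially $\xi_j$ and $\bar q_j$ are $O(A_0)$, and $\dot\xi_j$ is $O(1)$. Take a common $C_0$ for all the oscillators. As long as every $|\xi_l|\le2C_0A$, Eq.~\eqref{eq:scales} shows that the hypotheses of Lemma~\ref{lem:ad} hold for large $E$. The lemma then gives $|\xi_j|\le C_0A$ for every $j$. By continuity this bound holds for all $t\ge0$. Hence $q_j-y_j=O(A)=O(a^{-1/4}E^{1/2})$, as required. $\square$

\end{document}
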